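# Policy iteration for non-separable mean field games on arbitrary time horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurière, Song and Tang proved that policy iteration for second-order mean field games with a local, non-separable Hamiltonian converges linearly when the horizon $T$ is small. We add a pointwise proximal term to the policy update and remove the restriction on $T$ under Lions' uniqueness condition, including its borderline case. The iteration converges geometrically in the uniform norm from every initial policy. The step size, the rate and the prefactor are independent of $T$. A modification is necessary: we construct a smooth monotone game for which the original algorithms fail to converge for every large $T$.

## 1. Introduction

On $Q=\mathbb T^d\times(0,T)$, with $\epsilon>0$, consider

$$
-\partial_tu-\epsilon\Delta u+H(m,Du)=0,\qquad \partial_tm-\epsilon\Delta m-\operatorname{div}(mH_p(m,Du))=0, \tag{1}
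$$

with $m(0)=m_0$ and $u(T)=u_T$. Let $L(m,\cdot)$ be the Legendre transform of $H(m,\cdot)$. As in [LST], fix $R>0$ and put $A=\{a\in\mathbb R^d:|a|\le R\}$. A *policy* is a measurable map $q:Q\to A$. It determines $m[q]$ and $u[q]$ through two linear equations, solved in succession with the same initial and terminal data:

$$
\partial_tm-\epsilon\Delta m-\operatorname{div}(mq)=0,\qquad -\partial_tu-\epsilon\Delta u+q\cdot Du=L(m,q). \tag{2}
$$

We study the *proximal policy iteration* $m^n=m[q^n]$, $u^n=u[q^n]$,

$$
q^{n+1}=\operatorname*{arg\,max}_{a\in A}\Big\{a\cdot Du^n-L(m^n,a)-\frac{|a-q^n|^2}{2\tau}\Big\}. \tag{3}
$$

For $L=\frac12\ell(m)|q|^2+f(m)$, the update is the projection of $(q^n+\tau Du^n)/(1+\tau\ell(m^n))$ onto $A$.

The case $\tau=\infty$ is plain policy iteration, as implemented in [LST, §5]. The theory in [LST] concerns two variants of it, which alter the equation for $u^n$:

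- **(PI1)** uses the right side $q^n\cdot Du^{n-1}-H(m^n,Du^{n-1})$.
- **(PI2)** replaces $q^n$ in that equation by $\tilde q^n=\arg\max_{a\in A}\{a\cdot Du^{n-1}-L(m^n,a)\}$.

### 1.1 Previous results

The *hypotheses of* [LST] are the following: $H$ is strictly convex in $p$; $H,H_p,H_{pp},H_{pm}$ are locally Lipschitz; $u_T\in W^{2,\infty}$; and $m_0\in W^{2,r}$ is positive, with $r>d+2$. For large $R$ and small $T$, the main theorems of [LST] give convergence of (PI1) and (PI2). The $W^{2,1}_r$ errors satisfy $\mathcal E_{n+1}\le CT^{\frac12-\frac d{2r}}(\mathcal E_n+\mathcal E_{n-1})$.

The closest results without a short horizon are these.

- *Separable Hamiltonians.* Policy iteration was introduced in [CCG], and [CT1] gives a linear rate under a smallness condition. Tang and Song [TS] prove global convergence of smoothed policy iteration for monotone potential games, without a rate. Lavigne and Pfeiffer [LP] obtain rates for a conditional gradient method, again for potential games.
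- *Local non-separable Hamiltonians.* Camilli and Tang [CT2] prove quadratic convergence of Newton's method under the strict form of Lions' condition (5) below. The initial guess must be close to the solution, and each step is a coupled forward–backward system. Nurbekyan, Liu and Chow [NLC] treat a finite-difference discretization by monotone inclusion methods.
- *Other classes of games.* See [P, IAA] for mirror descent in finite-state games, [ZZH] for an actor–critic flow, and [M1, M2] for $L^2$-monotone or potential games of controls.

To my knowledge, no iteration based on decoupled linear equations was known to converge globally and geometrically for local non-separable games on arbitrary horizons.

### 1.2 Assumptions

**(A1)** $m_0$ is a bounded probability density and $u_T$ is Lipschitz.

By Lemma 4, every $m[q]$ takes values in $J=[C_0^{-1}\inf m_0,\ C_0\sup m_0]$, where $C_0=C_0(d,\epsilon,R)$.

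**(A2)** On $J\times A$, $L$ is $C^1$ and $\lambda$-strongly convex in $q$, with $\lambda>0$. Both $L$ and $L_q$ are bounded by $K$ and are $K$-Lipschitz in $m$.

In Theorem 1, $L$ may also depend measurably on $(x,t)$, with uniform constants. The hypotheses of [LST] imply (A1)–(A2) whenever $H$ is superlinear in $p$ and $H_{pp}>0$, by the implicit function theorem.

An *equilibrium* is a policy $q^*$ such that, with $m^*=m[q^*]$ and $u^*=u[q^*]$,

$$
(L_q(m^*,q^*)-Du^*)\cdot(a-q^*)\ge0\quad\text{for all }a\in A,\ \text{a.e. in }Q. \tag{4}
$$

Equilibria are exactly the fixed points of (3). A solution of (1) with $|H_p(m,Du)|\le R$ gives an equilibrium. Conversely, an equilibrium with $|q^*|<R$ solves (1).

Define

$$
\mathcal M(m,q;m',q')=(m-m')\big(L(m,q)-L(m',q')\big)+(q-q')\cdot\big(m'L_q(m,q)-mL_q(m',q')\big).
$$

The *monotonicity defect* is the least $\kappa\ge0$ such that $\mathcal M\ge-\kappa(m-m')^2$ on $(J\times A)^2$. It is always finite, by Lemma 5.

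The defect vanishes under Lions' uniqueness condition (see [AP]), even in the non-strict form

$$
\begin{pmatrix}-H_m&\frac m2H_{pm}^{\top}\\ \frac m2H_{pm}&mH_{pp}\end{pmatrix}\ge0. \tag{5}
$$

Indeed, with $p=L_q(m,q)$ and $p'=L_q(m',q')$,

$$
\mathcal M=\big(mH_p(m,p)-m'H_p(m',p')\big)\cdot(p-p')-(m-m')\big(H(m,p)-H(m',p')\big).
$$

This is the integral of the quadratic form (5), evaluated at $(m-m',p-p')$, along the segment joining the two points.

For example, take $H=|p|^\nu/(\nu(c+m)^\beta)-f(m)$, with $\nu\ge2$, $c\ge0$ and $f\in C^1$ nondecreasing. Then (5) holds for $0\le\beta\le4(\nu-1)/\nu$, and (A2) holds if $c>0$ or $\inf m_0>0$. Up to constant factors, this covers all three examples of [LST].

### 1.3 New results

**Theorem 1.** *Assume (A1)–(A2). There are constants $\kappa_0,\tau_0,c,C>0$, depending only on $d,\epsilon,R,K,\lambda,\|m_0\|_\infty,\|Du_T\|_\infty$, with the following property. Suppose*

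$$
\kappa\min(T,1)\le\kappa_0. \tag{6}
$$

*Then there is exactly one equilibrium. For every initial policy and every $0<\tau\le\tau_0$, the iteration (3) satisfies*

$$
\|q^n-q^*\|_\infty+\|m^n-m^*\|_\infty+\|Du^n-Du^*\|_\infty\le Ce^{-c\tau n}. \tag{7}
$$

*Moreover, for every $\tau\in(0,\infty]$,*

$$
\|q^{n+1}-q^*\|_\infty\le\frac{\tau^{-1}+C\sqrt T}{\tau^{-1}+\lambda}\,\|q^n-q^*\|_\infty. \tag{8}
$$

Condition (6) holds for **every $T$** if the game is monotone or slightly non-monotone. It also holds for every game when $T$ is small, and then (8) allows any $\tau$.

For a standard class of congestion models, the bound $R$ can itself be chosen independently of $T$.

**Theorem 2.** *Assume (A1) and let*

$$
H(m,p)=\frac{|p|^2}{2\ell(m)}-f(m),\qquad \ell(m)=(\ell_0+\ell_1m)^\beta,\qquad \ell_0,\ell_1>0,\quad 0<\beta\le2.
$$

*Suppose $f:[0,\infty)\to[0,\infty)$ is $C^1$ and nondecreasing, with $f(m)\le C(1+m^\alpha)$ and $0<\alpha<(1+\beta)/d$. Then $\|q^*\|_\infty\le R_0$, with $R_0$ independent of $R$ and $T$. Hence, for fixed $R>R_0$, the limit in (7) solves the unconstrained system (1), and $\tau_0,c,C$ are independent of $T$.*

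This includes Example 1 of [LST], whose Table 1 reports failure of plain policy iteration on long horizons for several parameter values. The next result proves that such failure occurs.

**Theorem 3.** *There is a game as in Theorem 2, with $d=\epsilon=1$, $m_0=1$, $H=p^2/(1+m)-f(m)$, smooth $u_T$ and $f$, and $f'>0$, that has the following property. For all large $T$ and all $R\ge1$, the densities generated by (PI1), by (PI2), or by (3) with $\tau=\infty$, starting from $q^0=0$ and $u^{-1}=0$, do not converge in $L^1(Q)$.*

Section 7 recovers the Sobolev norms of [LST] and sharpens the short-time theorem for (PI1) and (PI2) themselves.

**Scope.** For Hamiltonians singular at $m=0$, I do not prove that (1) has a solution with bounded policy for large $T$. In that case Theorem 1 solves the game with control set $A$. It solves (1) whenever such a solution exists and $R$ is large enough.

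**Credit for ideas.** Weighting policy errors by the equilibrium distribution comes from mirror descent [P, IAA]. The duality computation is that of Lasry and Lions [LL]. That diffusion compensates a small monotonicity defect, uniformly in $T$, was shown for separable games by Cirant and Porretta [CP]. The main new step is Proposition 6, which obtains coercivity from the merely semidefinite condition (5).

## 2. Linear estimates uniform in the horizon

Linear equations are understood in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, where they are uniquely solvable. Put $\vartheta=\min(T,1)$. For $\eta\ge0$ and $t_0\in[0,T]$, set

$$
\omega(t)=e^{-\eta|t-t_0|},\qquad \langle f,g\rangle=\iint_Q\omega\,f\cdot g,\qquad \|f\|^2=\langle f,f\rangle .
$$

We also write $[f]_r=\sup_{s\in[0,T]}\|f\|_{L^r(Q\cap\{|t-s|<1\})}$.

**Lemma 4.** *Let $b$ be measurable with $|b|\le B$. The constants below depend only on $d,\epsilon,B$, and on $\theta$ or $r$ where these appear.*

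*(a) The solution of $\partial_tm-\epsilon\Delta m-\operatorname{div}(bm)=0$, $m(0)=m_0$, has mass one and satisfies $C_0^{-1}\inf m_0\le m\le C_0\sup m_0$. Also $m\ge c_\theta>0$ for $t\ge\theta>0$.*

*(b) Let*

$$
\partial_t\mu-\epsilon\Delta\mu-\operatorname{div}(b\mu)=\operatorname{div}h,\quad\mu(0)=0;\qquad -\partial_tv-\epsilon\Delta v+b\cdot Dv=F,\quad v(T)=0.
$$

*There is $\gamma>0$ such that, for $0\le\eta\le\gamma$,*

$$
\|\mu\|\le C\sqrt\vartheta\,\|h\|,\qquad \|Dv\|\le C\sqrt\vartheta\,\|F\|.
$$

*The same inequalities hold for $\|\cdot\|_\infty$.*

*(c) For $r>d+2$, we have $\|\mu\|_\infty\le C[h]_r$ and $\|Dv\|_\infty\le C[F]_r$.*

*Proof.* Let $P_{t,s}$, $t<s$, be the solution operator of the homogeneous backward equation. It preserves positivity and constants, and its adjoint solves the forward equation.

By Aronson's theorem [Ar], for $s-t\le1$ the fundamental solution on $\mathbb R^d$ is bounded above and below by functions of the form $C'(s-t)^{-d/2}e^{-c'|x-y|^2/(s-t)}$. The positive constants depend only on $d,\epsilon,B$. Periodizing, we get, for $s-t\le1$ and $1\le r\le p\le\infty$,

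$$
C^{-1}\le P_{t,s}^*1\le C,\qquad \|P_{t,s}\|_{L^r\to L^p}\le C(s-t)^{-\frac d2(\frac1r-\frac1p)}.
$$

Also, when $s-t=\theta\le1$, the kernel lies between positive constants $c_\theta$ and $C_\theta$. Together with conservation of mass, this proves (a).

Duhamel's formula with the heat semigroup gives

$$
\|DP_{t,s}\phi\|_p\le C(s-t)^{-1/2}\|\phi\|_p+CB\int_t^s(\sigma-t)^{-1/2}\|DP_{\sigma,s}\phi\|_p\,d\sigma .
$$

By the singular Gronwall lemma, $\|DP_{t,s}\|_{L^p\to L^p}\le C(s-t)^{-1/2}$ for $s-t\le1$.

The lower kernel bound shows that $P_{\sigma,\sigma+1}$ contracts oscillations by a fixed factor less than one. Moreover, $DP_{t,s}$ annihilates constants. Split $[t,s]$ at its midpoint if $s-t\le2$, and at $t+1$ and $s-1$ otherwise. This gives, for some $\gamma>0$,

$$
\|DP_{t,s}\|_{L^r\to L^p}\le k(s-t),\qquad k(t)=Ct^{-\frac12-\frac d2(\frac1r-\frac1p)}e^{-\gamma t}.
$$

We have $Dv(t)=\int_t^TDP_{t,s}F(s)\,ds$ and $\int\mu(t)\phi=-\int_0^t\int h(s)\cdot DP_{s,t}\phi$. Therefore

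$$
\|Dv(t)\|_p\le\int_t^Tk(s-t)\|F(s)\|_r\,ds,\qquad \|\mu(t)\|_p\le\int_0^tk(t-s)\|h(s)\|_r\,ds .
$$

For (b), take $p=r\in\{2,\infty\}$ and apply Young's convolution inequality. Here we use $\sqrt{\omega(t)/\omega(s)}\le e^{\gamma|t-s|/2}$ and $\int_0^Tk(t)e^{\gamma t/2}dt\le C\sqrt\vartheta$.

For (c), take $p=\infty$ and apply Hölder's inequality on unit time intervals. The sum $\sum_{j\ge0}\|k\|_{L^{r'}(j,j+1)}$ is finite because $r>d+2$. ∎

If the backward equation has terminal value $u_T$, subtract the heat flow of $u_T$ and apply (b). Its solution $u$ then satisfies

$$
\|Du\|_\infty\le C(\|Du_T\|_\infty+\|F\|_\infty). \tag{9}
$$

Through Section 4, constants depend only on the quantities listed in Theorem 1. In particular, $\|Du[q]\|_\infty\le C$ for every policy.

For any two policies $q,q^*$, write $e=q-q^*$, $\mu=m-m^*$ and $v=u-u^*$. Then $\mu(0)=0$, $v(T)=0$, and

$$
\begin{aligned}
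\partial_t\mu-\epsilon\Delta\mu-\operatorname{div}(q\mu)&=\operatorname{div}(m^*e),\\
-\partial_tv-\epsilon\Delta v+q\cdot Dv&=F:=L(m,q)-L(m^*,q^*)-e\cdot Du^*.
\end{aligned} \tag{10}
$$

Since $|F|\le C(|\mu|+|e|)$, Lemma 4(b) gives

$$
\|\mu\|+\|Dv\|\le C\|e\|,\qquad \|\mu\|_\infty+\|Dv\|_\infty\le C\sqrt\vartheta\,\|e\|_\infty. \tag{11}
$$

## 3. The coercivity inequality

Put $\bar m=\max J$ and $K_1=K+K^2\bar m/\lambda$.

**Lemma 5.** *On $(J\times A)^2$ we have $\mathcal M\ge\frac\lambda4m'|q-q'|^2-K_1(m-m')^2$. In particular, $\kappa\le K_1$.*

*Proof.* Rearranging the definition,

$$
\begin{aligned}
\mathcal M={}&m\big[L(m,q)-L(m',q')-(q-q')\cdot L_q(m',q')\big]\\
&+m'\big[L(m',q')-L(m,q)-(q'-q)\cdot L_q(m,q)\big].
\end{aligned}
$$

Let $\psi(a)=L(m,a)-L(m',a)$. By strong convexity, the first bracket is at least $\psi(q)$, and the second is at least $\frac\lambda2|q-q'|^2-\psi(q')$. Next,

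$$
m\psi(q)-m'\psi(q')=(m-m')\psi(q)+m'(\psi(q)-\psi(q'))\ge-K(m-m')^2-Km'|m-m'||q-q'|.
$$

Young's inequality finishes the proof. ∎

Let $B_1^2=4\bar m(1+K_1)/\lambda$, and take $\gamma$ from Lemma 4 with $B=R+B_1$.

Let $q^*$ be an equilibrium, and let $q,q^+$ be arbitrary policies. Keep the notation of (10) and set

$$
e^+=q^+-q^*,\qquad \xi=q^+-q,\qquad G=L_q(m,q^+)-Du .
$$

Here $m$ and $u$ are generated by $q$, not by $q^+$. By (4) and (A2), pointwise,

$$
G\cdot e^+\ge\big(L_q(m,q^+)-L_q(m^*,q^*)-Dv\big)\cdot e^+\ge\lambda|e^+|^2-(K|\mu|+|Dv|)|e^+|. \tag{12}
$$

**Proposition 6.** *There are positive constants $\kappa_0,\eta,\delta,c_*,C_*$ such that (6) implies, for every $t_0$,*

$$
\langle(m^*+\delta)G,e^+\rangle\ge c_*\|e^+\|^2-C_*\|\xi\|^2 .
$$

*Proof.* In Steps 1–3, all constants are independent of $\eta\in[0,\gamma]$ and of $\kappa$. Write $M=\mathcal M(m,q^+;m^*,q^*)$.

**Step 1: an estimate without the weight $m^*$.** Lemma 4(b) gives $\|\mu\|\le C\|m^*e\|$. For $\theta\in(0,1)$, split $F=F1_{t\le\theta}+F1_{t>\theta}$.

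The solution generated by the first part vanishes for $t>\theta$, so Lemma 4(b) applies with horizon at most $\theta$. For the second part, use $m^*\ge c_\theta$ on $\{t>\theta\}$. We obtain

$$
K\|\mu\|+\|Dv\|\le C\sqrt\theta\,\|e\|+C_\theta\|m^*e\|.
$$

Fix $\theta$ with $C\sqrt\theta\le\lambda/4$. Since $e=e^+-\xi$, (12) and Young's inequality give

$$
\langle G,e^+\rangle\ge\tfrac\lambda2\|e^+\|^2-C_1\|m^*e^+\|^2-C\|\xi\|^2. \tag{13}
$$

**Step 2: duality.** Let $F^+=L(m,q^+)-L(m^*,q^*)-e^+\cdot Du^*$, so that $|F^+-F|\le C|\xi|$. By (4) and $m\ge0$,

$$
M\le\mu\big(L(m,q^+)-L(m^*,q^*)\big)+e^+\cdot\big(m^*L_q(m,q^+)-mDu^*\big)=\mu F^++m^*e^+\cdot(G+Dv).
$$

Hence

$$
m^*G\cdot e^+\ge M-(\mu F+m^*e\cdot Dv)-C|\xi|(|\mu|+|Dv|).
$$

By (10), $\frac d{dt}\int\mu v=-\int(\mu F+m^*e\cdot Dv)$. Multiply by $\omega$ and integrate in time. The boundary terms vanish. Since $\mu(t)$ has mean zero, Poincaré's inequality gives

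$$
|\langle\mu,F\rangle+\langle m^*e,Dv\rangle|=\Big|\iint\omega'\mu v\Big|\le C\eta\|\mu\|\|Dv\|.
$$

With (11), this yields

$$
\langle m^*G,e^+\rangle\ge\iint\omega M-C\eta\|e\|^2-C\|\xi\|\|e\|. \tag{14}
$$

**Step 3: the integral of $M$ is coercive.** The idea is to move the part of $m^*e^+$ that $M$ does not control into the drift.

Put $N=M+\kappa\mu^2\ge0$. Lemma 5 gives

$$
|m^*e^+|^2\le\frac{4\bar m}\lambda(M+K_1\mu^2)\le B_1^2\big(|\mu|+\sqrt N\big)^2. \tag{15}
$$

So $m^*e^+=z\,(|\mu|+\sqrt N)$ for a measurable vector field $z$ with $|z|\le B_1$. The first equation of (10) becomes

$$
\partial_t\mu-\epsilon\Delta\mu-\operatorname{div}\big((q+z\operatorname{sgn}\mu)\,\mu\big)=\operatorname{div}\big(z\sqrt N-m^*\xi\big).
$$

The new drift is bounded by $R+B_1$, so Lemma 4(b) applies. With $X=\iint\omega M+\|\xi\|^2$, it gives

$$
\|\mu\|^2\le C_2\vartheta\Big(\iint\omega N+\|\xi\|^2\Big)=C_2\vartheta\big(X+\kappa\|\mu\|^2\big).
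$$

Set $\kappa_0=1/(2C_2)$. Under (6), we get $X\ge0$ and $\|\mu\|^2\le2C_2X$. Integrating the first inequality of (15) now gives

$$
\|m^*e^+\|^2\le C_3\Big(\iint\omega M+\|\xi\|^2\Big). \tag{16}
$$

**Step 4: conclusion.** Let $\delta=1/(C_1C_3)$. Add $\delta$ times (13) to (14), and use (16):

$$
\langle(m^*+\delta)G,e^+\rangle\ge\tfrac{\delta\lambda}2\|e^+\|^2-C\eta\|e\|^2-C\|\xi\|\|e\|-C\|\xi\|^2 .
$$

Use $\|e\|\le\|e^+\|+\|\xi\|$, fix $\eta>0$ small, and apply Young's inequality. The claim follows with $c_*=\delta\lambda/4$. ∎

## 4. Proof of Theorem 1

**Existence.** The policies form a closed, bounded, convex subset of $L^2(Q)$. By (A2), $\arg\max_{a\in A}\{a\cdot p-L(m,a)\}$ is Lipschitz in $(m,p)$. So the update with $\tau=\infty$ is continuous in $L^2$, by (11) with $\eta=0$.

For fixed $T$, the functions $m[q]$ and $Du[q]$ are bounded in $L^2(H^1)\cap H^1(H^{-1})$, uniformly in $q$. By the Aubin–Lions lemma, the update has relatively compact range. Schauder's theorem gives an equilibrium $q^*$.

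**Uniqueness.** If $q$ is another equilibrium, take $q^+=q$. Then $\xi=0$, and (4) for $q$ gives $G\cdot e^+\le0$. Proposition 6 forces $q=q^*$.

**Weighted contraction.** Take $q=q^n$ and $q^+=q^{n+1}$, and write $e^n,\mu^n,v^n$ for the errors. Optimality in (3) gives

$$
(G+\tau^{-1}\xi)\cdot e^+\le0\quad\text{a.e.} \tag{17}
$$

Because (17) is pointwise, we may multiply it by the weight $2\tau\omega(m^*+\delta)$, which the algorithm does not know. Note that $2\xi\cdot e^+=|e^+|^2-|e|^2+|\xi|^2$. For $V_n=\langle(m^*+\delta)e^n,e^n\rangle$, Proposition 6 gives

$$
V_{n+1}-V_n+\delta\|\xi\|^2\le-2\tau c_*\|e^{n+1}\|^2+2\tau C_*\|\xi\|^2 .
$$

For $\tau\le\tau_0:=\min\{1,\delta/(2C_*)\}$, it follows that

$$
\Big(1+\frac{2c_*\tau}{\bar m+\delta}\Big)V_{n+1}\le V_n .
$$

Since $\int\omega\,dt\le2/\eta$, we have $V_0\le C$, independently of $T$ and $t_0$. Taking the supremum over $t_0$ gives $[e^n]_2\le Ce^{-c\tau n}$.

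**Uniform convergence.** As $|e^n|\le2R$, the same bound holds for $[e^n]_{d+3}$ with a smaller $c$. Apply Lemma 4(c) to the two equations of (10) in turn:

$$
\|\mu^n\|_\infty+\|Dv^n\|_\infty\le Ce^{-c\tau n}. \tag{18}
$$

For every $\tau\in(0,\infty]$, (12) and (17) give

$$
(\tau^{-1}+\lambda)|e^{n+1}|\le\tau^{-1}|e^n|+K|\mu^n|+|Dv^n|. \tag{19}
$$

With (11), this proves (8). With (18), it gives, for $\tau\le\tau_0$,

$$
(1+\lambda\tau)\|e^{n+1}\|_\infty\le\|e^n\|_\infty+C\tau e^{-c\tau n}.
$$

Decrease $c$ so that $e^{c\tau}(1+\lambda\tau/2)\le1+\lambda\tau$ for $0\le\tau\le1$. Induction gives $\|e^n\|_\infty\le\max(2R,2C/\lambda)\,e^{-c\tau n}$. Together with (18), this is (7). ∎

**Remark (the constants need not be known).** Run (3) in stages $j=1,2,\dots$, with $\tau=2^{-j}$, resetting the counter $n$ at each stage. Pass to the next stage as soon as $\|q^{n+1}-q^n\|_\infty>2^j\exp(-4^{-j}n)$. By (7), a stage with $2^{-j}\le\min(\tau_0,c)$ and $2^j\ge2C$ is never left. In the last stage the increments decay geometrically. So the iterates converge geometrically to a fixed point of (3), which must be $q^*$.

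## 5. Proof of Theorem 2

Here $L=\frac12\ell(m)|q|^2+f(m)$. For every $R$, (A2) and (5) hold, so there is a unique equilibrium. Denote it by $(q,m,u)$. In this section, constants are independent of both $R$ and $T$.

The policy $q$ is the projection of $Du/\ell(m)$ onto $A$, so it suffices to bound $Du$. With $h=q\cdot Du-\frac12\ell(m)|q|^2$, we have

$$
-\partial_tu-\epsilon\Delta u+h=f(m),\qquad 0\le h\le\frac{|Du|^2}{2\ell(0)}.
$$

**Step 1: energy.** Let $\rho(t)=e^{\epsilon t\Delta}m_0$. Test the equation for $u$ with $m$ and with $\rho$, and subtract:

$$
\iint\Big[\tfrac12m\ell(m)|q|^2+\rho h+(m-\rho)f(m)\Big]=\int(\rho(T)-m(T))u_T\le C .
$$

Since $f$ is nondecreasing and both densities have mass one,

$$
\int(m-\rho)f(m)\,dx\ge\int(m-\rho)(f(\rho)-f(1))\,dx\ge-2\|f(\rho(t))-f(1)\|_\infty\ge-Ce^{-ct}.
$$

Also $\rho\ge c$ for $t\ge1$. Therefore

$$
\iint_Qm\ell(m)|q|^2+\iint_{Q\cap\{t\ge1\}}h\le C. \tag{20}
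$$

**Step 2: integrability of $m$.** Test the Fokker–Planck equation with $(1+m)^\beta$ and use Young's inequality. For $Z=(1+m)^{(1+\beta)/2}$, (20) gives

$$
\sup_t\int Z^2+\iint|DZ|^2\le C+C\iint m^2(1+m)^{\beta-1}|q|^2\le C .
$$

The Gagliardo–Nirenberg inequality $\int Z^{2+4/d}\le C\|Z\|_{H^1}^2\|Z\|_2^{4/d}$ yields $[Z]_{2+4/d}\le C$. Hence $[f(m)]_r\le C$, where $r=(1+\beta)(d+2)/(\alpha d)>d+2$.

Let $\bar u$ solve $-\partial_t\bar u-\epsilon\Delta\bar u=f(m)$ with $\bar u(T)=u_T$. Lemma 4(c), with zero drift, gives $\|D\bar u\|_\infty\le C$. So $w=\bar u-u$ satisfies

$$
0\le-\partial_tw-\epsilon\Delta w=h\le C_4(1+|Dw|^2),\qquad w(T)=0. \tag{21}
$$

Thus $w\ge0$, and $\int w(t)\le C$ for $t\ge1$ by (20). Since $h$ is bounded for fixed $R$, $w$ belongs to $W^{2,1}_p$ for every finite $p$.

**Step 3: $w$ is bounded.** By (21), $z=e^{C_4w/\epsilon}$ satisfies $-\partial_tz-\epsilon\Delta z\le(C_4^2/\epsilon)z$. Comparison with the heat equation gives $\|z(s)\|_\infty\le C\|z(t)\|_\infty$ for $0\le t-s\le1$.

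For $1\le t\le T$ and any $N>0$, the same comparison and Markov's inequality give

$$
\|z(t-1)\|_\infty\le C\int z(t)\le Ce^{C_4N/\epsilon}+\frac CN\|z(t)\|_\infty .
$$

Take $N=2C$ and iterate backwards from $z(T)=1$. This gives $\|w\|_\infty\le C$.

**Step 4: $Dw$ is bounded.** Extend $w$ by zero for $t>T$. Bounded solutions of $|\partial_tw+\epsilon\Delta w|\le C_4(1+|Dw|^2)$ satisfy an interior Hölder estimate depending only on $d,\epsilon,C_4,\|w\|_\infty$ [LSU, Ch. V, Theorem 1.1]. The equation runs backwards, so this gives $\|w(t)\|_{C^\sigma}\le C$ for all $t\ge0$, with some $\sigma>0$.

Apply the inequality $\|D\phi\|_{2r}^2\le C\|\phi\|_\infty\|D^2\phi\|_r$ to $w(t)$ minus its mollification at scale $\theta$:

$$
\|Dw(t)\|_{2r}^2\le C\theta^\sigma\|D^2w(t)\|_r+C\theta^{-2}.
$$

For $s\ge0$, let $\chi(t)$ equal $1$ on $[s,s+1]$ and decrease linearly to $0$ at $s+2$. Maximal $L^r$ regularity for the heat equation on $\mathbb T^d\times(s,s+2)$ gives

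$$
\|\chi w\|_{W^{2,1}_r}\le C+C\big\|\chi|Dw|^2\big\|_r\le C\theta^\sigma\|\chi w\|_{W^{2,1}_r}+C_\theta .
$$

Choose $\theta$ small and absorb the first term. Since $r>d+2$, the parabolic Sobolev embedding bounds $Dw$ on $[s,s+1]$, uniformly in $s$. Hence $\|Du\|_\infty\le C$. ∎

## 6. Proof of Theorem 3

The agents will alternately overcrowd a target and avoid it. Identify $\mathbb T$ with $[-\frac12,\frac12)$, let $S_t=e^{t\partial_{xx}}$, and assume $T\ge2$. For a small number $h>0$, put

$$
Y=e^{-4\pi^2(T-t)}\cos2\pi x,\qquad E_j=\{Y\ge1-jh\}\subset Q,\qquad \mathcal K\phi(t)=\frac12\int_0^T(S_{|t-s|}-S_{t+s})\phi(s)\,ds .
$$

**Step 1: a kernel estimate.** With absolute constants,

$$
\{|x|\le c\sqrt h,\ T-t\le ch\}\subset E_1\subset E_5\subset\{|x|\le C\sqrt h,\ T-t\le Ch\}.
$$

Let $(x,t)\in E_5$. For at least half of the times $s\in[T-ch,T]$, we have $ch/4\le|t-s|\le Ch$. For those times, the kernel of $S_{|t-s|}$ is at least $c'h^{-1/2}$ at distances up to $2C\sqrt h$. On the other hand, $s\ge1$ on $E_4$, so the kernel of $S_{t+s}$ is bounded there. Thus, with absolute constants $c_0,C_5>0$,

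$$
\frac12\int_0^TS_{|t-s|}1_{E_1}(s)\,ds\ge c_0h\ \text{ on }E_5,\qquad \frac12\int_0^TS_{t+s}1_{E_4}(s)\,ds\le C_5h^{3/2}\ \text{ on }Q.
$$

Set $\Lambda=5/c_0$, and fix $h$ so small that $\Lambda C_5\sqrt h\le1$. Then

$$
\Lambda1_{E_1}\le\phi\le\Lambda1_{E_4}\quad\Longrightarrow\quad \mathcal K\phi\ge-h\ \text{ on }Q,\quad \mathcal K\phi\ge4h\ \text{ on }E_5. \tag{22}
$$

**Step 2: the game.** Choose a smooth nondecreasing $g$ with $g=0$ on $(-\infty,1-3h]$ and $g=\Lambda$ on $[1-2h,\infty)$. For small $\delta>0$, let

$$
\ell(m)=\frac{1+m}2,\qquad f(m)=\delta\,g\Big(\frac{m-1}\delta\Big)+\delta m,\qquad u_T=-2\delta\cos2\pi x .
$$

This game satisfies the assumptions of Theorem 2 with $\alpha=\beta=1$. Put $p^n=\partial_xu^n$ and $y^n=(m^n-1)/\delta$.

We claim that, for a suitable constant $P$ and small $\delta$, all three schemes satisfy

$$
|p^{n-1}|\le P\delta,\qquad |q^n|\le2P\delta\le1\qquad(n\ge0).
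$$

This holds for $n=0$. Suppose it holds for $n$. Lemma 4(b), applied to $m^n-1$, gives $|m^n-1|\le CP\delta$. Since $\ell\ge\frac12$, each scheme has the form

$$
-\partial_tu^n-\partial_{xx}u^n+b^np^n=f(m^n)+r^n,\qquad |b^n|\le2P\delta,\quad |r^n|\le CP^2\delta^2,
$$

where $b^n$ is $q^n$ or $\tilde q^n$. By (9), $|p^n|\le C_6((1+\Lambda)\delta+P^2\delta^2)$ with $C_6$ absolute. Take $P=2C_6(1+\Lambda)$ and then $\delta$ small. This gives $|p^n|\le P\delta$ and $q^{n+1}=p^n/\ell(m^n)$, which proves the claim.

**Step 3: the recursion.** Below, $O(\cdot)$ refers to the uniform norm, with constants independent of $n,T,R,\delta$. Since $\int_0^\infty\|\partial_xS_t\|_{L^\infty\to L^\infty}dt<\infty$, Duhamel's formula gives

$$
p^n(t)=\partial_xS_{T-t}u_T+\delta\int_t^T\partial_xS_{s-t}\,g(y^n(s))\,ds+O(\delta^2).
$$

Since $m^{n+1}q^{n+1}=p^n+O(\delta^2)$, it also gives

$$
\delta y^{n+1}(t)=\int_0^t\partial_xS_{t-\sigma}\,p^n(\sigma)\,d\sigma+O(\delta^2).
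$$

Substitute the first formula into the second, and use

$$
\int_0^{\min(t,s)}\partial_{xx}S_{t+s-2\sigma}\,d\sigma=\tfrac12(S_{t+s}-S_{|t-s|}).
$$

The result is

$$
y^{n+1}=Y-e^{-4\pi^2(T+t)}\cos2\pi x-\mathcal Kg(y^n)+O(\delta).
$$

Fix $\delta$ so small that the last term is at most $h/2$. For every $T\ge2$ with $e^{-4\pi^2T}\le h/2$, we obtain

$$
|y^{n+1}-Y+\mathcal Kg(y^n)|\le h. \tag{23}
$$

**Step 4: oscillation.** Suppose $y^n\le1-3h$ on $Q$, as is true for $y^0=0$. Then $g(y^n)=0$, so $|y^{n+1}-Y|\le h$. Hence $y^{n+1}\ge1-2h$ on $E_1$, and $y^{n+1}\le1-3h$ outside $E_4$.

So (22) applies to $\phi=g(y^{n+1})$. By (23),

$$
y^{n+2}\le1-4h+h\ \text{ on }E_5,\qquad y^{n+2}\le(1-5h)+h+h\ \text{ outside }E_5 .
$$

Thus $y^{n+2}\le1-3h$ on $Q$. By induction, $m^{2j+1}-m^{2j}\ge\delta h$ on $E_1$ for every $j$. Since $E_1$ has positive measure, the densities do not converge in $L^1(Q)$. ∎

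## 7. Sobolev norms and the original schemes

We use maximal regularity for the heat equation with zero initial or terminal data, for $1<r<\infty$. A source in $L^r$ gives a solution bounded in $W^{2,1}_r$. Consequently, a source $\operatorname{div}h$ gives a solution whose gradient is bounded in $L^r$ by $C_{T,r}\|h\|_r$. By (7) and (10),

$$
\|u^n-u^*\|_{W^{2,1}_r}+\|D(m^n-m^*)\|_r\le C_{T,r}\,e^{-c\tau n}. \tag{24}
$$

**Proposition 7.** *In Theorem 1, with $\tau\le\tau_0$, assume also the hypotheses of [LST], $\|q^*\|_\infty<R$ and $Dq^0\in L^r$. Then $m^n\to m^*$ geometrically in $W^{2,1}_r(Q)$.*

*Proof.* For every policy, $Dm[q]$ and $D^2u[q]$ lie in $L^r$. The update is a Lipschitz function of $(m^n,Du^n,q^n)$, so $Dq^n\in L^r$ for all $n$. Likewise $Dq^*\in L^r$, because $q^*=H_p(m^*,Du^*)$.

For large $n$ the constraint is inactive, so

$$
q^{n+1}=H_p(m^n,p^n),\qquad p^n=Du^n-(e^{n+1}-e^n)/\tau .
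$$

By (7), $p^n\to Du^*$ geometrically in $L^\infty$. Differentiate, and subtract the corresponding identity for $q^*$. With $S^n=H_{pp}(m^n,p^n)$, we get

$$
(\tau I+S^n)\,\partial_ie^{n+1}=S^n\partial_ie^n+\tau\zeta^n,
$$

where

$$
\zeta^n=H_{pm}(m^n,p^n)\partial_im^n+S^n\partial_iDu^n-H_{pm}(m^*,Du^*)\partial_im^*-H_{pp}(m^*,Du^*)\partial_iDu^* .
$$

By (7) and (24), $\|\zeta^n\|_r$ decays geometrically. Also $0\le S^n\le\bar S I$ for some constant $\bar S$. Hence

$$
\|\partial_ie^{n+1}\|_r\le\frac{\bar S}{\tau+\bar S}\|\partial_ie^n\|_r+\|\zeta^n\|_r,
$$

so $\|De^n\|_r$ decays geometrically. The same then holds for $\|\operatorname{div}(q^n\mu^n+m^*e^n)\|_r$. Maximal regularity in (10) finishes the proof. ∎

Finally, Lemma 4 improves both the hypotheses and the rate in the short-time theorem of [LST].

**Proposition 8.** *Assume (A1) and $\inf m_0>0$. Let $H$ be convex in $p$, with $H$ and $H_p$ locally Lipschitz on $(0,\infty)\times\mathbb R^d$, and let $Du^{-1}$ be bounded. For large $R$ and small $T$, (PI1) and (PI2) converge to a solution $(u^*,m^*)$ of (1), and*

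$$
E_{n+1}\le C\sqrt T\,E_n,\qquad E_n:=\|m^n-m^*\|_\infty+\|Du^n-Du^*\|_\infty .
$$

*Under the hypotheses of [LST], the $W^{2,1}_r$ errors are also $O((C\sqrt T)^n)$.*

*Proof.* Let $J'=[\frac12\inf m_0,\,2\sup m_0]$ and $P=1+\|Du_T\|_\infty+\|Du^{-1}\|_\infty$. Put $\Omega=J'\times\{|p|\le P\}$ and take $R\ge\sup_\Omega|H_p|$.

Given $(m,p)$ with values in $\Omega$, solve the forward and backward heat equations with sources $\operatorname{div}(mH_p(m,p))$ and $-H(m,p)$, and return the new density and gradient. By Lemma 4(b), for small $T$ this map preserves the set of such pairs and is a contraction in $L^\infty$. Its fixed point gives $(m^*,Du^*)$.

By the same lemma, every $m^n$ is within $C\sqrt T$ of the heat flow of $m_0$, so it takes values in $J'$. If $|Du^{n-1}|\le P$, both schemes read

$$
-\partial_tu^n-\epsilon\Delta u^n+b^n\cdot(Du^n-Du^{n-1})+H(m^n,Du^{n-1})=0,\qquad |b^n|\le R .
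$$

Hence $|Du^n|\le\|Du_T\|_\infty+C\sqrt T\le P$. By induction, $q^{n+1}=H_p(m^n,Du^n)$ for all $n\ge0$.

The first equation of (10) now gives $\|\mu^{n+1}\|_\infty\le C\sqrt TE_n$. The function $v^{n+1}$ solves the backward equation with drift $b^{n+1}$ and source

$$
b^{n+1}\cdot Dv^n+H(m^*,Du^*)-H(m^{n+1},Du^n),
$$

which is bounded by $CE_n$. So $E_{n+1}\le C\sqrt TE_n$.

Maximal regularity gives $\|v^{n+1}\|_{W^{2,1}_r}+\|D\mu^{n+1}\|_r\le CE_n$. Under the hypotheses of [LST], the chain rule then gives $\|De^{n+2}\|_r\le CE_n$. By (10), $\|\mu^{n+2}\|_{W^{2,1}_r}\le CE_n$. ∎
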